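\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=21mm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\let\eps\varepsilon
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\Kl}{\mathbb{K}^2}
\newcommand{\area}{\mathcal{A}}
\DeclareMathOperator{\sys}{sys}

\title[Non-reversible systolic constants]{The systolic constants of the projective plane and the Klein bottle for non-reversible Finsler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Pu's systolic inequality holds for the Holmes-Thompson area of every Finsler metric on the projective plane, reversible or not, and we characterize the smooth extremal metrics. We deduce the optimal systolic constant for Finsler metrics on the Klein bottle. It equals $15/(8\pi)$, which is smaller than the constant $2/\pi$ of the reversible case.
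\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%

In 1952 Pu \cite{Pu52} proved that every Riemannian projective plane satisfies
\begin{equation}\label{eq:Pu}
  \area\geq \frac{2}{\pi}\,\sys^2,
\end{equation}
where $\area$ is the area and the \emph{systole} $\sys$ is the least length of a non-contractible loop. The optimal inequalities of this kind for the Riemannian torus and Klein bottle are due to Loewner (see \cite{Pu52}) and to Bavard \cite{Bav86}.

The same problem makes sense for a Finsler metric $F$ when $\area$ is the Holmes-Thompson area. If $F$ is \emph{reversible}, meaning that $F(-v)=F(v)$, then \eqref{eq:Pu} is the optimal inequality on all three surfaces. This was shown by Ivanov \cite{Iva11} for the projective plane, by Sabourau \cite{Sab10} for the torus, and by Cossarini \cite{Cos20} for the Klein bottle, where it had been conjectured in \cite{SY16}.

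From the Hamiltonian point of view reversibility is an unnatural restriction. The area measures the symplectic volume of a fiberwise convex domain in the cotangent bundle, and the systole is the action of a periodic orbit on its boundary. This led \'Alvarez Paiva, Balacheff and Tzanev \cite{APB14,ABT16} to study systolic inequalities for arbitrary Finsler metrics. In \cite{ABT16} they found that the optimal constant for the torus drops to $3/(2\pi)$.

As far as we know, the other two cases have remained open. The symmetrization argument of \cite{ABT16}, which rests on the Rogers-Shephard inequality, gives the constant $4/(3\pi)$ for both. On the projective plane \eqref{eq:Pu} is also known near Zoll metrics, by the local systolic inequalities for contact forms \cite{BK21,AB23} that followed the perturbative results of \cite{APB14}. Our first result removes every restriction.

\begin{theorem}\label{th:RP}
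Every Finsler metric $F$ on the projective plane $\RP$ satisfies
\[
  \area(\RP,F)\geq \frac{2}{\pi}\,\sys(\RP,F)^2 .
\]
If $F$ is smooth, equality holds if and only if every geodesic closes up into a non-contractible loop of length $\sys(\RP,F)$.
\end{theorem}

So asymmetry brings no gain on the projective plane. On the Klein bottle it does, and our second result says exactly how much.

\begin{theorem}\label{th:Klein}
Every Finsler metric $F$ on the Klein bottle $\Kl$ satisfies
\[
  \area(\Kl,F)\geq \frac{15}{8\pi}\,\sys(\Kl,F)^2 .
\]
Equality is attained by a continuous metric whose unit balls are triangles and pentagons.
\end{theorem}

Balacheff, Solanes and Tzanev \cite{BST20} studied the way the Holmes-Thompson area depends on the origin of an asymmetric unit ball. They turn the area into a measure of oriented lines, through a Crofton formula that needs no reversibility, and follow the change of origin on that measure. A Crofton measure and a change of origin also appear here, on a surface, where the origin moves in the dual unit balls. Cutting $\RP$ along a shortest loop gives a disc. Boundary distances are known in the direction of the loop, and in the opposite direction they have an excess of no definite sign. We write this excess in terms of a Crofton measure on chords, and find that a change of origin turns it into a symmetric crossing number. A count of crossings then proves Theorem \ref{th:RP}. For Theorem \ref{th:Klein} we move the origin to the midpoint of a suitable chord of each dual ball, and use Theorem \ref{th:RP} to estimate the cap cut off by this chord. Both proofs also rely on the cyclic order argument of Burago and Ivanov \cite{BI02,Iva11}.

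When the unit balls are suitably centered, the Blaschke-Santal\'o inequality says that the Busemann-Hausdorff area is at least the Holmes-Thompson area. Theorem \ref{th:RP} therefore has the following consequence.

\begin{corollary}
Let $F$ be a Finsler metric on $\RP$ such that each unit ball has its centroid or its Santal\'o point at the origin. Then \eqref{eq:Pu} holds for the Busemann-Hausdorff area of $F$.
\end{corollary}

Here is the plan of the paper. Section \ref{sec:background} fixes notation and presents Ivanov's lower bound for the area of a disc. Section \ref{sec:chords} contains the inequality for measures of chords, from which Theorem \ref{th:RP} is derived in section \ref{sec:RP}. After some preparation on Busemann functions in section \ref{sec:Busemann}, we prove Theorem \ref{th:Klein} in section \ref{sec:Klein}.

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background on the Holmes-Thompson area of surfaces}\label{sec:background}
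%%%%%%%%%%%%%%%%%%%%%%%%

This section gathers standard facts on Finsler surfaces, together with the estimate for discs stated in Proposition \ref{prop:Ivanov}.

\subsection{Finsler metrics and dominated functions}

A \emph{Finsler metric} on a surface $\Sigma$ is a continuous function $F\colon T\Sigma\to[0,\infty)$ which is a possibly asymmetric norm on each tangent plane. Its dual ball at $z$ is $B^*_z=\{\xi\in T_z^*\Sigma\mid \xi\leq F\}$, and its \emph{Holmes-Thompson area} is
\[
  \area(\Sigma,F)=\frac1\pi\int_\Sigma |B_z^*|\,dz,
\]
where $dz$ and $|\cdot|$ are the Lebesgue measures given by any local coordinates. Lengths of oriented paths define a distance $d(z,z')$ from $z$ to $z'$, which need not be symmetric.

We call $F$ \emph{smooth} if it is smooth off the zero section and its unit circles are positively curved. On a closed surface every Finsler metric lies within a factor arbitrarily close to $1$ of a smooth one. It is therefore enough to prove our inequalities for smooth metrics.

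For a smooth metric, shortest paths are geodesics away from the boundary, and a geodesic is determined by its velocity at one point. The Legendre transform sends a unit vector $v\in T_z\Sigma$ to the only $\xi\in B_z^*$ with $\xi(v)=1$. It is an orientation-preserving diffeomorphism from the unit circle to the strictly convex curve $\partial B_z^*$.

A function $u$ is \emph{dominated} if $u(z')-u(z)\leq d(z,z')$ for all $z,z'$. It is then locally Lipschitz, and $du_z\in B_z^*$ at each interior point $z$ of differentiability. If moreover $u$ grows at unit rate along a unit speed geodesic ending at $z$, then $du_z$ is the Legendre transform of the final velocity.

\subsection{A lower bound for the area of a disc}

The next estimate is the core of \cite{Iva11}. We reproduce the argument so that the reader can see that it never reverses a path.

\begin{proposition}[Ivanov]\label{prop:Ivanov}
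Let $F$ be a smooth Finsler metric on a closed disc $D$ with intrinsic distance $d$. Let $\gamma\colon\R/T\Z\to\partial D$ be a diffeomorphism, and put $\delta(s,t)=d(\gamma(s),\gamma(t))$. Then
\[
  2\pi\,\area(D,F)\geq-\int_0^T\!\!\int_0^T\partial_s\delta\;\partial_t\delta\;ds\,dt .
\]
\end{proposition}

\begin{proof}
Orient $D$ so that $\gamma$ is positive. Fix $s\in\R$ and $n\geq3$, and set $\eps=T/n$ and $u_k=d(\gamma(s+k\eps),\cdot)$ for $k\in\Z/n\Z$. Let $z$ be an interior point at which every $u_k$ is differentiable, and let $c_k$ be a shortest path from $\gamma(s+k\eps)$ to $z$.

Suppose that $c_j$ and $c_k$ meet before $z$. Switching from $c_j$ to $c_k$ at the meeting point gives another shortest path from $\gamma(s+j\eps)$ to $z$, so $du_j=du_k$ at $z$. Hence three distinct covectors $du_i,du_j,du_k$ come from three paths which meet only at $z$. The final velocities of these paths have the same cyclic order as their starting points, and so do the covectors. It follows that the non-degenerate triangles among $(du_0,du_k,du_{k+1})$ are positively oriented and have disjoint interiors. They lie in $B_z^*$, so Stokes' formula gives
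\[
  2\pi\,\area(D,F)\geq\sum_k\int_D du_k\wedge du_{k+1}=\sum_k\int_{\partial D}(u_k-u_{k+1})\,du_{k+1}.
\]
Averaging over $s\in[0,\eps]$ turns the right hand side into
\[
  \int_0^T\!\!\int_0^T\frac{\delta(s-\eps,t)-\delta(s,t)}{\eps}\;\partial_t\delta(s,t)\,ds\,dt .
\]
Since $\delta$ is Lipschitz, we conclude by letting $n\to\infty$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Measure of chords in terms of crossings}\label{sec:chords}
%%%%%%%%%%%%%%%%%%%%%%%%

The purpose of this section is the following inequality. In the application, $w$ will be the excess of the boundary distances in the direction opposite to a shortest loop.

\begin{proposition}\label{prop:excess}
Let $L>0$ and let $w$ be a Lipschitz function on the strip $\{(s,t)\in\R^2\mid 0\leq t-s\leq L\}$. Assume that
\begin{enumerate}
  \item[(i)] $w(s+2L,t+2L)=w(s,t)$ and $w(s,s)=w(s,s+L)=0$;
  \item[(ii)] $w(s,t)+w(s',t')\geq w(s,t')+w(s',t)$ whenever $s\leq s'\leq t\leq t'\leq s+L$;
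  \item[(iii)] for all $t_0\leq t_1\leq\dots\leq t_m=t_0+L$ and all $e_1,\dots,e_m\in\{0,L\}$,
  \[
    \sum_{l=1}^m w(t_{l-1}+e_l,\,t_l+e_l)\geq0 .
  \]
\end{enumerate}
Then
\[
  -\int_0^{2L}\!\!\int_{t-L}^{t}\partial_sw\;\partial_tw\;ds\,dt\geq0 .
\]
\end{proposition}

Formally, the left hand side is the integral of $w$ against $\partial_s\partial_tw$, which is a positive measure by (ii). The difficulty is that $w$ can take negative values.

\subsection{A discrete Crofton formula}

Fix an integer $n\geq2$. Let $\mathcal C_n$ be the cone of functions $w$ on $\{(i,j)\in\Z^2\mid 0\leq j-i\leq n\}$ which satisfy (i), (ii) and (iii) for integer arguments, with $L=n$. For $w\in\mathcal C_n$ and $1\leq j-i\leq n-1$ put
\[
  \mu_{ij}=w(i,j)+w(i+1,j+1)-w(i,j+1)-w(i+1,j)\geq0 .
\]
The marginals of $\mu$ are telescoping sums:
\begin{equation}\label{eq:marginals}
\begin{aligned}
  \alpha_k&\coloneqq\sum_j\mu_{kj}=w(k,k+1)+w(k+1,k+n),\\
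  \beta_k&\coloneqq\sum_i\mu_{ik}=w(k,k+1)+w(k+1-n,k).
\end{aligned}
\end{equation}
Since $w$ is $2n$-periodic, we deduce that
\begin{equation}\label{eq:balance}
  r_k\coloneqq\alpha_k+\alpha_{k+n}=\beta_k+\beta_{k+n},
\end{equation}
and that the sequence $\psi_k\coloneqq\alpha_k+\beta_k-2w(k,k+1)$ is $n$-periodic. Set $M=\psi_0+\dots+\psi_{n-1}$.

Until the end of subsection \ref{sec:count} we assume that $w$ takes integer values. We then regard $\mu$ as a family of \emph{chords}, consisting of $\mu_{ij}$ copies of the interval $[i+\frac12,j+\frac12]$ for each pair $(i,j)$. Let $\chi(i,j)$ be the number of chords with exactly one endpoint in $[i,j]$, and let $\nu(i)$ be the number of chords containing $i$.

\begin{lemma}\label{lem:Crofton}
For $0\leq j-i\leq n$ we have
\begin{equation}\label{eq:Crofton}
  \chi(i,j)=2w(i,j)+\sum_{k=i}^{j-1}\psi_k .
\end{equation}
Moreover $\nu(i)+\nu(i+n)=M$ for every $i$.
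\end{lemma}

\begin{proof}
The number of chords contained in $[i,j]$ is
\[
  \sum_{i\leq k<l<j}\mu_{kl}=\sum_{k=i}^{j-1}\bigl(w(k,k+1)-w(k,j)+w(k+1,j)\bigr)=\sum_{k=i}^{j-1}w(k,k+1)-w(i,j).
\]
Subtracting twice this number from the number $\sum_{k=i}^{j-1}(\alpha_k+\beta_k)$ of endpoints in $[i,j]$ gives \eqref{eq:Crofton}. No chord contains both $i$ and $i+n$, so $\nu(i)+\nu(i+n)=\chi(i,i+n)=M$.
\end{proof}

Thus $2w$ becomes a crossing number once the discrete $1$-form $\psi$ is added. This is the change of origin mentioned in the introduction.

\subsection{Counting the crossings}\label{sec:count}

Two chords $[x_1,x_2]$ and $[x_1',x_2']$ \emph{interlace} if $x_1<x_1'<x_2<x_2'$ or $x_1'<x_1<x_2'<x_2$. Let $I$ be the number of unordered interlacing pairs, up to translation by $2n\Z$. The following lemma is a version of the discrete Pu inequality for systems of curves, see \cite{Lins81,Cos20}. We prove it with a comparator argument familiar from the theory of sorting networks \cite[Section 5.3.4]{Knu98}.

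\begin{lemma}\label{lem:count}
$\displaystyle I+\sum_{k=0}^{n-1}\binom{r_k}{2}\geq\binom M2$.
\end{lemma}

\begin{proof}
We first draw the chords in the plane. Over each chord $[x_1,x_2]$ we draw the graph of $c\,(x-x_1)(x_2-x)$. The constants $c$ are chosen $2n$-periodically, very close to $1$, and distinct for distinct copies of an interval. Two of these arcs then meet above the horizontal axis exactly once if their chords interlace, and not at all otherwise. Add the images of all the arcs under the glide reflection $g(x,y)=(x+n,-y)$.

A \emph{vertex} is a point lying on at least two arcs. At each vertex, the number $r$ of arcs arriving from the left equals the number of arcs leaving to the right. For a vertex $(k+\frac12,0)$ this is \eqref{eq:balance}, and $r=r_k$. By Lemma \ref{lem:Crofton}, a vertical line containing no vertex meets exactly $M$ arcs. They divide it into \emph{gaps}, which we number $0,\dots,M$ from the bottom.

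Fix such a line $\ell$. The sum of $\binom r2$ over the vertices between $\ell$ and $g\ell$ is the left hand side of the inequality to be proved.

Call a path \emph{admissible} if its abscissa is non-decreasing, it avoids the vertices, and it meets the arcs transversally. We claim that an admissible path from a point $z$ to $gz$ crosses at least $M$ arcs, counted with multiplicity. Its $g$-invariant extension meets the horizontal axis. After a small perturbation it does so finitely often per period, and never at a point of $\frac12+\Z$. Rounding the abscissae of these points over one period, we get integers $i_0\leq\dots\leq i_m=i_0+n$. The piece of the path corresponding to $[i_{l-1},i_l]$ crosses at least $\chi(i_{l-1},i_l)$ arcs if it lies above the axis, and at least $\chi(i_{l-1}+n,i_l+n)$ arcs if it lies below. The claim follows from \eqref{eq:Crofton}, the $n$-periodicity of $\psi$, and (iii).

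Now label the arcs meeting $\ell$ by $1,\dots,M$ from the bottom, and sweep a vertical line from $\ell$ to $g\ell$. At each vertex, pass the labels of the arriving arcs to the leaving arcs, sorted so that they decrease from bottom to top. This increases the number of inversions of the labels by at most $\binom r2$. It thus suffices to show that the order of the labels on $g\ell$ is completely reversed.

Fix $1\leq k<M$ and a point $z$ in gap $k$ of $\ell$. Call a label \emph{large} if it exceeds $k$, and \emph{small} otherwise. On the sweeping line, let $H(l)$ be the number of large labels below gap $l$ plus the number of small labels above it. We show by induction that each point of gap $l$ can be reached from $z$ by an admissible path with at most $H(l)$ crossings.

On $\ell$ this holds because $H(l)=|l-k|$. Consider a vertex involving the arcs in positions $l_0+1,\dots,l_0+r$. The gaps with $l\leq l_0$ or $l\geq l_0+r$ continue past it, with the same value of $H$. Let $l_0<l<l_0+r$. After sorting, either the labels in positions $l_0+1,\dots,l$ are all large, or those in positions $l+1,\dots,l_0+r$ are all small. Accordingly
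\[
  H(l)=H(l_0)+(l-l_0)\qquad\text{or}\qquad H(l)=H(l_0+r)+(l_0+r-l),
\]
and we reach gap $l$ by moving vertically from gap $l_0$ or from gap $l_0+r$. This completes the induction.

The point $gz$ lies in gap $M-k$ of $g\ell$, so the claim gives $H(M-k)\geq M$ there. Hence all the large labels lie below all the small ones. As $k$ is arbitrary, the order is reversed.
\end{proof}

\subsection{Proof of Proposition \ref{prop:excess}}

For $w\in\mathcal C_n$ define
\begin{equation}\label{eq:energy}
\begin{aligned}
  E(w)&=\sum_{j=0}^{2n-1}\sum_{i=j-n+1}^{j-1}w(i,j)\,\mu_{ij}\\
      &=-\sum_{j=0}^{2n-1}\sum_{i=j-n+1}^{j}\bigl(w(i,j)-w(i-1,j)\bigr)\bigl(w(i,j+1)-w(i,j)\bigr),
\end{aligned}
\end{equation}
where the second line is a summation by parts in $i$. We first prove that
\begin{equation}\label{eq:discrete}
  2E(w)\geq-\sum_{k=0}^{n-1}r_k^2 .
\end{equation}

Assume that $w$ is integer valued. Every chord interlacing $[i+\frac12,j+\frac12]$ is counted in $\chi(i,j)$. Summing over one period of the pairs $(i,j)$, we get $\sum\mu_{ij}\chi(i,j)\geq2I$. Moreover
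\[
  \sum\mu_{ij}\sum_{k=i}^{j-1}\psi_k=\sum_{k=0}^{2n-1}\psi_k\,\nu(k+1)=\sum_{k=0}^{n-1}\psi_k\bigl(\nu(k+1)+\nu(k+1+n)\bigr)=M^2 .
\]
So \eqref{eq:Crofton} and Lemma \ref{lem:count} give
\[
  2E(w)\geq 2I-M^2\geq-M-\sum_{k=0}^{n-1}r_k^2 .
\]
Here $M$ is linear in $w$ and the other terms are quadratic. Applying the inequality to large multiples of $w$ yields \eqref{eq:discrete} for all rational points of $\mathcal C_n$. These points are dense, since $\mathcal C_n$ is defined by finitely many linear conditions with integer coefficients in finitely many variables. This proves \eqref{eq:discrete}.

Finally let $w$ be as in the proposition, and apply \eqref{eq:discrete} to $w_n(i,j)=w(iL/n,jL/n)$. By \eqref{eq:marginals}, (i) and the Lipschitz condition, $r_k=O(1/n)$ uniformly in $k$. Hence $E(w_n)\geq-O(1/n)$. Since $w$ is differentiable almost everywhere and has bounded difference quotients, the second expression in \eqref{eq:energy} converges to the integral in the statement. \qed

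%%%%%%%%%%%%%%%%%%%%%%%%
\section{The projective plane}\label{sec:RP}
%%%%%%%%%%%%%%%%%%%%%%%%

We now prove Theorem \ref{th:RP}. Throughout this section $F$ is a smooth Finsler metric on $\RP$ with systole $L$.

\subsection{Proof of the inequality}

A shortest non-contractible loop is a closed geodesic. It is simple, because a self-intersection would split it into two shorter loops, one of them non-contractible. Cutting along it, we obtain a disc $D$ with the same area. Its boundary has a unit speed parametrization $\gamma\colon\R/2L\Z\to\partial D$ such that $\gamma(t)$ and $\gamma(t+L)$ are the same point of $\RP$. Let $\delta$ be as in Proposition \ref{prop:Ivanov}.

For $0\leq t-s\leq L$ we have $\delta(s,t)=t-s$, since a shortcut would give a non-contractible loop of length less than $L$. On the same strip we define $w$ by
\[
  \delta(t,s)=t-s+w(s,t).
\]
This function is Lipschitz and satisfies condition (i) of Proposition \ref{prop:excess}.

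Let $s\leq s'\leq t\leq t'\leq s+L$. A shortest path in $D$ from $\gamma(t)$ to $\gamma(s)$ meets a shortest path from $\gamma(t')$ to $\gamma(s')$. Exchanging their final parts gives (ii).

For (iii), take shortest paths in $D$ from $\gamma(t_l+e_l)$ to $\gamma(t_{l-1}+e_l)$ for $l=m,\dots,1$. In $\RP$ they join up into a loop which is homotopic to the reverse of the loop we have cut along. Its length is thus at least $L$, and this is (iii).

The torus $(\R/2L\Z)^2$ is the union of the band $S=\{0\leq t-s\leq L\}$, of area $2L^2$, and of its mirror image. By Proposition \ref{prop:Ivanov},
\begin{align*}
  2\pi\,\area(\RP,F)&\geq 2L^2+\iint_S(1-\partial_sw)(1+\partial_tw)\\
  &=4L^2+\iint_S(\partial_tw-\partial_sw)-\iint_S\partial_sw\,\partial_tw .
\end{align*}
The first integral in the last line vanishes because $w=0$ on $\partial S$. By Proposition \ref{prop:excess} we conclude that $2\pi\,\area(\RP,F)\geq4L^2$.

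\subsection{The equality case}

We use the perturbation argument of \cite{APB14}. Let $V$ be the compact set of unit vectors which are velocities of non-contractible loops of length $L$. Suppose that $V$ is not the whole unit tangent bundle. Choose a non-zero smooth function $\phi\geq0$ on the slit tangent bundle, positively homogeneous of degree $0$ and vanishing near $V$. For small $\eps>0$, the function $F_\eps=(1-\eps\phi)F$ is a smooth Finsler metric of strictly smaller area.

The shortest non-contractible loops of $F_\eps$ are $F_\eps$-geodesics of length at most $L$. As $\eps\to0$ they subconverge in the $C^1$ topology to shortest non-contractible loops of $F$. So for small $\eps$ their velocities avoid the support of $\phi$, and $F_\eps$ has systole $L$. The inequality for $F_\eps$ shows that the inequality for $F$ is strict.

Conversely, suppose that $V$ is the whole unit tangent bundle. We compute the area as in \cite{Wei74}. The geodesic flow is a free action of $\R/L\Z$ on the unit cotangent bundle, whose fundamental group has order $4$. The orbit space is therefore a sphere, and the Euler number of the resulting circle bundle is $\pm4$. Hence the contact volume is $4L^2$. By Stokes' formula this volume equals $2\pi\,\area(\RP,F)$, so equality holds. \qed

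%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stable norm and Busemann functions}\label{sec:Busemann}
%%%%%%%%%%%%%%%%%%%%%%%%

This section prepares the proof of Theorem \ref{th:Klein}. It adapts classical arguments on periodic metrics in the plane, due to Hedlund \cite{Hed32}, Bangert \cite{Ban88}, and Burago and Ivanov \cite{BI02}.

Write $\Kl=\R^2/\Gamma$, where $\Gamma$ is generated by
\[
  g(x,y)=(x+1,-y)\qquad\text{and}\qquad\tau(x,y)=(x,y+1).
\]
The translations in $\Gamma$ form the lattice $\Lambda=2\Z\times\Z$. Let $F$ be a smooth Finsler metric on $\Kl$ with systole $1$, and let $d$ be the distance of its lift to $\R^2$.

\subsection{The stable norm}

The \emph{stable norm} $N(v)=\lim_{t\to+\infty}d(0,tv)/t$ is a possibly asymmetric norm on $\R^2$. We denote its dual ball by $K$. This convex body is invariant under the reflection $\xi=(\xi_1,\xi_2)\mapsto\bar\xi=(\xi_1,-\xi_2)$.

\begin{lemma}\label{lem:stable}
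\begin{enumerate}
  \item[(i)] There is a constant $C$ such that $|d(z,z')-N(z'-z)|\leq C$ for all $z,z'$.
  \item[(ii)] The body $K$ has a unique supporting line at each boundary point.
  \item[(iii)] We have $N(\pm1,0)\geq\frac12$, $N(0,1)\geq1$ and $N(\pm2,1)\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first check that $N(v)=\min_zd(z,z+v)$ for $v\in\Lambda\setminus\{0\}$. The inequality $\leq$ is clear. A generic polygonal path from $0$ to $kv$ projects to a loop winding $k$ times around the cylinder $\R^2/\Z v$. This loop splits into simple loops with winding numbers $0$ or $\pm1$, and at least $k$ of them have winding number $1$. The reverse inequality follows. Since $\Lambda$ is cocompact, we obtain (i).

If (ii) fails, the unit circle of $N$ contains a segment. Then $N(v+v')=N(v)+N(v')$ for some linearly independent $v,v'\in\Lambda$. Shortest loops in the classes $v$ and $v'$ intersect in the torus $\R^2/\Lambda$. Their concatenation has a corner and can be shortened, a contradiction.

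The first two inequalities in (iii) hold because the systole is $1$. For the last one, take a shortest loop of the torus in the class $(\pm2,1)$. Its image under $g$ is in the class $(\pm2,-1)$, so the two loops intersect. Hence the first loop contains two points exchanged by $g$. They divide it into two arcs, each of which projects to a non-contractible loop of $\Kl$.
\end{proof}

\subsection{Busemann functions}

For $\xi\in\partial K$ define
\[
  f_\xi(z)=\liminf_{|v|\to\infty}\bigl(\xi(v)+d(v,z)\bigr).
\]
We have $\xi(v)+N(z-v)\geq\xi(z)$, with equality for all $v$ in a half-line. So $|f_\xi-\xi|\leq C$. The function $f_\xi$ is dominated, and
\begin{equation}\label{eq:equivariance}
  f_\xi\circ g=f_{\bar\xi}+\xi_1,\qquad f_\xi\circ\tau=f_\xi+\xi_2 .
\end{equation}

A \emph{$\xi$-ray ending at $z$} is a unit speed geodesic $c\colon(-\infty,0]\to\R^2$ with $c(0)=z$ and $f_\xi(c(t))=f_\xi(z)+t$. Such a ray exists for every $z$. Indeed, let $v_k$ realize the lower limit, and let $c$ be a limit of shortest paths from $v_k$ to $z$. Then $f_\xi(c(t))\leq f_\xi(z)+t$ by definition of $f_\xi$, and the opposite inequality holds by domination.

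We call two points of $\partial K$ \emph{separated} if their supporting lines differ. Their midpoint is then interior to $K$.

\begin{lemma}\label{lem:monotone}
If $\xi$ and $\eta$ are separated, then $f_\xi-f_\eta$ is strictly increasing along every $\xi$-ray $c$, and tends to $-\infty$ as $t\to-\infty$.
\end{lemma}

\begin{proof}
The difference is non-decreasing because $f_\eta$ is dominated. For $v=c(0)-c(t)$ we have $\xi(v)=|t|+O(1)$ and $N(v)\leq|t|+O(1)$. Since $\xi+\eta\leq2(1-\eps)N$ for some $\eps>0$, we get $(\xi-\eta)(v)\geq2\eps|t|-O(1)$. This proves the second assertion.

Suppose that the difference is constant on an interval $[t_1,t_2]$. Then an $\eta$-ray ending at $c(t_1)$, followed by $c|_{[t_1,t_2]}$, minimizes length between its points. It is therefore a geodesic, and so it coincides with $c$. The difference is then constant on $(-\infty,t_2]$, which is impossible.
\end{proof}

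\begin{lemma}\label{lem:triple}
Let $\xi^0,\xi^1,\xi^2$ be pairwise separated, and write $f_i=f_{\xi^i}$. Then $\Phi=(f_1-f_0,f_2-f_0)$ is a homeomorphism of $\R^2$. At almost every $z$, the covectors $df_0,df_1,df_2$ are distinct points of $\partial B_z^*$ with the same cyclic order as $\xi^0,\xi^1,\xi^2$.
\end{lemma}

\begin{proof}
Suppose that $\Phi(z)=\Phi(z')$ with $z\neq z'$. After adding constants we may assume that $f_0=f_1=f_2$ at $z$, and hence at $z'$. The three open sets $V_i=\{f_i<f_j\text{ for all }j\neq i\}$ are disjoint. For a large constant $C'$, the set $V_i$ contains the sector $S_i=\{\xi^i<\xi^j-C'\text{ for all }j\neq i\}$.

By Lemma \ref{lem:monotone}, the $\xi^i$-rays ending at $z$ and $z'$ lie in $V_i$ except for their endpoints, and they meet $S_i$. So some point of $V_i$ is joined to $z$, to $z'$ and to $\infty$ by three arcs with disjoint interiors contained in $V_i$. This embeds the complete bipartite graph $K_{3,3}$ in the sphere, which is impossible. Hence $\Phi$ is injective.

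The map $\Phi$ is at bounded distance from the linear isomorphism $(\xi^1-\xi^0,\xi^2-\xi^0)$. It is therefore a homeomorphism with the same orientation. At a point where the three functions are differentiable, the $df_i$ are the Legendre transforms of the final velocities of three rays, which are distinct by Lemma \ref{lem:monotone}. Three distinct points of $\partial B_z^*$ are not collinear. So the Jacobian of $\Phi$ is non-zero, and its sign is given by the orientation of $\Phi$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Klein bottle}\label{sec:Klein}
%%%%%%%%%%%%%%%%%%%%%%%%

We keep the notation of the previous section and write $K_p=K\cap\{\xi_1\leq p\}$. The first inequality below is that of Burago and Ivanov \cite{BI02}. The second one takes the one-sided loops into account.

\begin{proposition}\label{prop:main}
We have $\pi\,\area(\Kl,F)\geq|K|$. Moreover, if $(p,q)\in K$ with $p\geq0$, and if $0<a\leq\min\{1-p,\frac q2,\frac12\}$, then
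\begin{equation}\label{eq:main}
  \pi\,\area(\Kl,F)\geq|K_p|+2a^2 .
\end{equation}
\end{proposition}

\subsection{Preliminaries}

Let $s_\pm=N(\pm1,0)\geq\frac12$, so that $K$ meets the horizontal axis in $[-s_-,s_+]$. To prove \eqref{eq:main} we may assume that $p<s_+$, by multiplying $(p,q,a)$ by a factor increasing to $1$. By increasing $q$ we may then assume that $(p,q)\in\partial K$. The three points
\[
  \xi^+=(p,q),\qquad\xi^-=(p,-q),\qquad\xi^0=(-s_-,0)
\]
are pairwise separated. Let $f_+,f_-,f_0$ be their Busemann functions, and put
\[
  m=\frac{f_++f_-}{2},\qquad h=\frac{f_+-f_-}{2},\qquad X=m-f_0,\qquad W=p+s_-\geq a .
\]
By Lemma \ref{lem:triple}, $(X,h)$ is a Lipschitz homeomorphism of $\R^2$ whose Jacobian is non-zero almost everywhere. By \eqref{eq:equivariance},
\begin{equation}\label{eq:action}
  (X,h,m)\circ g=(X+W,-h,m+p),\qquad (X,h,m)\circ\tau=(X,h+q,m).
\end{equation}

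We move the origin of each dual ball to $dm$. For almost every $z$, the boundary of $B'_z=B_z^*-dm_z$ contains $dh$, $-dh$ and $-dX$. The chord $[-dh,dh]$ cuts off the \emph{cap}
\[
  Q_z=B'_z\cap\{\alpha\,dX+\beta\,dh\mid\alpha\geq0\}.
\]
The corresponding distance is $d'(z,z')=d(z,z')-m(z')+m(z)$. It satisfies the triangle inequality. Since $f_\pm$ are dominated and the systole is $1$,
\begin{equation}\label{eq:dprime}
  d'(z,z')\geq|h(z')-h(z)|,\qquad d'(z,gz)\geq1-p\geq a,\qquad d'(gz,z)\geq1+p\geq a .
\end{equation}

We write $z\preceq z'$ when $h(z)=h(z')$ and $X(z)\leq X(z')$. A \emph{wedge at $z$} is the union of a $\xi^+$-ray and a $\xi^-$-ray ending at $z$. By Lemma \ref{lem:monotone}, $h$ increases strictly from $-\infty$ along the first ray, and decreases strictly from $+\infty$ along the second. So a wedge is the graph $\{X=\phi(h)\}$ of a continuous function $\phi\colon\R\to\R$. We say that the points with $X\leq\phi(h)$ are \emph{on its left}. If $z_1$ precedes $z_2$ on one of the two rays, then
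\begin{equation}\label{eq:tight}
  d'(z_1,z_2)=|h(z_2)-h(z_1)| .
\end{equation}

\subsection{Technical lemmas}

Our aim is to show that the covectors in the caps already force the loops in the class $g$ to have length at least $a$.

\begin{lemma}\label{lem:compare}
Let $z_2'\preceq z_2$.
\begin{enumerate}
  \item[(i)] If $z_1$ is on the left of a wedge at $z_2'$, then $d'(z_1,z_2')\leq d'(z_1,z_2)$.
  \item[(ii)] For every $z_1$ there is $z_1'\preceq z_1$ such that $d'(z_1',z_2')\leq d'(z_1,z_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), a shortest path from $z_1$ to $z_2$ meets the wedge at some point $z$. By \eqref{eq:tight} and \eqref{eq:dprime} we have $d'(z,z_2')=|h(z_2)-h(z)|\leq d'(z,z_2)$, and the claim follows.

For (ii), fix a wedge at $z_2'$. If $z_1$ is on its left, take $z_1'=z_1$. Otherwise let $z_1'$ be the point of the wedge at the level $h(z_1)$. Then $z_1'\preceq z_1$ and $d'(z_1',z_2')=|h(z_2)-h(z_1)|\leq d'(z_1,z_2)$.
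\end{proof}

Consider the zone $Z=\{|h|<a/2\}\subset\R^2$.

\begin{lemma}\label{lem:calibration}
For every $z_0\in Z$ there is a Lipschitz function $u$ on $\R^2$ such that $u(gz_0)-u(z_0)\geq a$ and $du_z\in Q_z$ for almost every $z$.
\end{lemma}

\begin{proof}
Set
\[
  u(z)=-\inf\{d'(z',gz_0)\mid z'\preceq z\}.
\]
Lemma \ref{lem:compare}(ii) and the triangle inequality give $u(z_2)-u(z_1)\leq d'(z_1,z_2)$. So $u+m$ is dominated, and $du\in B'$ almost everywhere. In the coordinates $(X,h)$ the function $u$ is non-decreasing in $X$. Hence $du\in Q$ almost everywhere.

As $u(gz_0)=0$, it remains to prove that $d'(z,gz_0)\geq a$ for all $z\preceq z_0$. Put $\lambda=h(z)$, and let $\{X=\phi(h)\}$ be a wedge at $gz$. The function
\[
  t\mapsto\phi(t)-\phi(-t)+W
\]
is positive at $0$. Suppose that it vanishes at some $t$ with $|t|\leq|\lambda|$. By \eqref{eq:action}, $g$ then maps the point of the wedge at level $t$ to the point at level $-t$. These two points lie on the same ray, since the tip of the wedge is at level $-\lambda$. By \eqref{eq:tight} and \eqref{eq:dprime} we get $2|t|\geq a$, which contradicts $|\lambda|<a/2$.

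Thus the function is positive at $\lambda$. This means that $X(z)=\phi(-\lambda)-W<\phi(\lambda)$, so $z$ is on the left of the wedge. Since $gz\preceq gz_0$, Lemma \ref{lem:compare}(i) gives $d'(z,gz_0)\geq d'(z,gz)\geq a$.
\end{proof}

We can now bring in Theorem \ref{th:RP}.

\begin{lemma}\label{lem:cap}
$\displaystyle\int_{Z/\langle g\rangle}|Q_z|\,dz\geq a^2$.
\end{lemma}

\begin{proof}
Let $\theta=a/W\leq1$, and let $T_z$ be the triangle with vertices $dh$, $-dh$ and $-\theta\,dX$. It lies in $B_z'$, on the side of the chord $[-dh,dh]$ opposite to the cap. So $C_z=Q_z\cup T_z$ is convex. The field $C$ is measurable, bounded and $g$-invariant. By the area formula for the map $(X,h)$,
\[
  \int_{Z/\langle g\rangle}|T_z|\,dz=\theta\int_{Z/\langle g\rangle}|dX\wedge dh|=\theta Wa=a^2 .
\]
We therefore have to prove that
\begin{equation}\label{eq:goal}
  \int_{Z/\langle g\rangle}|C_z|\,dz\geq2a^2 .
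\end{equation}

Let $G(z,\cdot)\geq0$ be the support function of $C_z$. Let $G_\eps$ be its convolution in $z$ with a radial mollifier of radius $\eps$. Then $G_\eps$ is continuous and $g$-invariant, and $G_\eps(z,\cdot)\to G(z,\cdot)$ for almost every $z$. If $u$ is Lipschitz and $du\in C$ almost everywhere, then the differential of its mollification is at most $G_\eps$. So every path from $z$ to $z'$ has $G_\eps$-length at least
\[
  u(z')-u(z)-O(\eps),
\]
with a constant independent of $u$ and of the path. This applies to $\pm h$, to $-\theta X$, and to the functions of Lemma \ref{lem:calibration}.

Identify the open M\"obius band $\R^2/\langle g\rangle$ with the complement of a point in $\RP$. Let $\rho\geq0$ be a continuous function with compact support in this band, equal to $1$ on $Z/\langle g\rangle$. If $F_0$ denotes the round metric, then $\rho\,G_\eps+\eps F_0$ is a Finsler metric on $\RP$.

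We claim that its systole is at least $a-O(\eps)$. It suffices to consider simple non-contractible loops in the M\"obius band. Such a loop lifts to a path from a point $z$ to $gz$ or to $g^{-1}z$. There are three cases.
\begin{itemize}
  \item If the lift leaves $Z$, we choose the base point $z$ outside $Z$. The lift then contains a subpath which crosses $Z$ from one side to the other, and we use $h$ or $-h$.
  \item If the lift stays in $Z$ and ends at $g^{-1}z$, we use $-\theta X$.
  \item If the lift stays in $Z$ and ends at $gz$, we use Lemma \ref{lem:calibration}.
\end{itemize}
In each case the function increases by at least $a$, and the claim follows.

By Theorem \ref{th:RP} and dominated convergence as $\eps\to0$, the integral of $\rho^2|C_z|$ over the band is at least $2a^2$. The set $\{|h|=a/2\}$ is negligible because $dh\neq0$ almost everywhere. Letting $\rho$ decrease to the indicator function of the closed zone gives \eqref{eq:goal}.
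\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}

Let $P$ be a convex polygon whose vertices $\eta^1,\dots,\eta^k$ are pairwise separated points of $\partial K$, in positive cyclic order. By Lemma \ref{lem:triple}, at almost every $z$ the covectors $df_{\eta^i}$ are the vertices, in the same order, of a convex polygon $P_z$ inscribed in $B_z^*$. On the torus $\R^2/\Lambda$ the form $df_{\eta^i}$ is cohomologous to $\eta^i$. This torus has Lebesgue measure $2$, so
\begin{equation}\label{eq:polygon}
  \int_{\R^2/\Lambda}|P_z|\,dz=\frac12\sum_i\int_{\R^2/\Lambda}df_{\eta^i}\wedge df_{\eta^{i+1}}=2|P| .
\end{equation}
Take as vertices one support point of $K$ for each direction in a fine net. They are separated by Lemma \ref{lem:stable}(ii), and $P$ tends to $K$ as the net is refined. Since the torus is a double cover of $\Kl$, we get $\pi\,\area(\Kl,F)\geq|K|$.

In the same way $K_p$ is a limit of such polygons $P\subset K_p$ having $\xi^+$, $\xi^0$ and $\xi^-$ among their vertices. Then $[df_-,df_+]$ is a side of $P_z$, and it separates $P_z$ from $Q_z+dm_z$. Hence $|B_z^*|\geq|P_z|+|Q_z|$. The function $|Q_z|$ is $\Gamma$-invariant, so \eqref{eq:polygon} gives
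\[
  \pi\,\area(\Kl,F)\geq|K_p|+\int_{\Kl}|Q_z|\,dz .
\]

By \eqref{eq:action}, Lemmas \ref{lem:calibration} and \ref{lem:cap} also hold with $g$ replaced by $\tau g$ and $h$ by $h-q/2$. As $a\leq q/2$, the two M\"obius bands
\[
  \{|h|<a/2\}/\langle g\rangle\qquad\text{and}\qquad\{|h-q/2|<a/2\}/\langle\tau g\rangle
\]
embed disjointly in $\Kl$. Each contributes at least $a^2$ to the last integral, and \eqref{eq:main} follows. \qed

\subsection{Proof of the inequality in Theorem \ref{th:Klein}}

By Lemma \ref{lem:stable}(iii), the body $K$ contains the points $(\pm\frac12,0)$ and a pair of points $(c,\pm1)$. It also meets both lines $\pm2\xi_1+\xi_2=2$ in the closed upper half-plane. Let $a,b\geq0$ be the least numbers such that
\[
  (1-a,\pm2a)\in K\qquad\text{and}\qquad(b-1,\pm2b)\in K .
\]
After reflecting the metric by $(x,y)\mapsto(-x,y)$ if necessary, we may assume that $a\geq b$. We have to show that $\pi\,\area(\Kl,F)\geq\frac{15}8$. If $a=0$ or $a\geq1$, then $|K|\geq2$ and we are done by Proposition \ref{prop:main}.

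\medskip
\noindent\emph{First case: $0<a\leq\frac12$.} Since $(1,0)\notin K$, we have $c<1$. It follows that $c\leq1-a$, for otherwise the point $(c,2(1-c))\in K$ would contradict the minimality of $a$.

If $b=0$, then $K_{1-a}$ contains a quadrilateral with a horizontal diagonal of length at least $2-a$ and a vertical diagonal of length $2$. So $|K_{1-a}|\geq2-a$. If $b>0$, then $c\geq b-1$ by the same argument as above. In this case $K_{1-a}$ contains the two trapezoids determined by the vertical segments at $b-1$, $c$ and $1-a$, and again
\[
  |K_{1-a}|\geq(2-a-b)(1+2b)=2-a+b(3-2a-2b)\geq2-a .
\]
Applying \eqref{eq:main} with $(p,q)=(1-a,2a)$, we obtain
\[
  \pi\,\area(\Kl,F)\geq2-a+2a^2=\frac{15}{8}+2\Bigl(a-\frac14\Bigr)^2 .
\]

\medskip
\noindent\emph{Second case: $\frac12<a<1$.} Put $\sigma=a+b$. The trapezoid with vertices $(1-a,\pm2a)$ and $(b-1,\pm2b)$ lies in $K_{1-a}$ and has area $2\sigma(2-\sigma)$.

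If $b\leq\frac12$, then $\frac12\leq\sigma\leq\frac32$ and this area is at least $\frac32$. Using \eqref{eq:main} with the same point $(p,q)=(1-a,2a)$ and with the parameter $\frac12$, we get $\pi\,\area(\Kl,F)\geq2$.

If $b>\frac12$, then $1\leq\sigma\leq2$. Adding to the trapezoid the two triangles with apexes $(\pm\frac12,0)$, we get
\[
  \pi\,\area(\Kl,F)\geq|K|\geq2\sigma(2-\sigma)+a(2a-1)+b(2b-1)\geq3\sigma-\sigma^2\geq2 .
\]
This proves the inequality in all cases.

\subsection{An extremal metric}

The first case suggests looking for a metric with $a=\frac14$ and $b=0$. Set
\[
  \kappa(y)=\max\Bigl\{\tfrac34,\;1-2\operatorname{dist}\bigl(y,\tfrac12\Z\bigr)\Bigr\},\qquad
  F=\max\Bigl\{-\dot x,\;\tfrac34\dot x+|\dot y|,\;\kappa(y)\dot x+|\dot y|\Bigr\}.
\]
This is a $\Gamma$-invariant Finsler metric on $\R^2$. Its dual ball at height $y$ is the convex hull of $(-1,0)$, $(\frac34,\pm1)$ and $(\kappa(y),\pm1)$. Integrating over the fundamental domain $[0,1]^2$, we find
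\[
  \pi\,\area(\Kl,F)=\frac74+2\int_0^1\Bigl(\kappa(y)-\frac34\Bigr)dy=\frac74+\frac18=\frac{15}{8}.
\]

A non-contractible loop lifts to a path from a point $(x_0,y_0)$ to $(x_0+k,(-1)^ky_0+j)$, where $(k,j)\in\Z^2\setminus\{0\}$. Its length is at least $\max\{-k,\frac34k\}$, and at least $|j|$ when $k=0$. So the length is at least $1$ whenever $k\neq1$.

Let $k=1$. Since $F$ is invariant under the vertical translation by $\frac12$, we may assume that $j=0$. Let $r$ be the maximum of $|y|$ along the path. The path goes from height $y_0$ to height $-y_0$, so $\int|\dot y|\geq2r$. The constant $\kappa_0=\max\{\frac34,1-2r\}$ satisfies $\frac34\leq\kappa_0\leq\kappa(y)$ along the path. Hence $F\geq\kappa_0\dot x+|\dot y|$ there, and the length is at least $\kappa_0+2r\geq1$.

The vertical loops have length $1$, so the systole equals $1$. This completes the proof of Theorem \ref{th:Klein}. \qed

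\end{document}
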